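\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}

\title{The cover time of a biased random walk on a random regular graph: second order term and limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the random walk that takes an unvisited edge whenever it can, on a random $r$-regular graph. For odd $r\ge3$ we show that the vertex and edge cover times are $\frac{n}{r-2}(\log n+\Lambda)+c_rn$ and $\frac{rn}{2(r-2)}(\log\frac{rn}2+\Lambda')+c_rn$, where $c_r$ is a constant and $\Lambda,\Lambda'$ converge to independent Gumbel variables. We also estimate every expected partial cover time to within $o(n)$. For even $r$ we find the limit law of the edge cover time, which depends on the short cycles of the graph.
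\end{abstract}

\section{Introduction}
In this paper we find the second order term and the limit law for the cover time of a random walk that has been modified to explore a graph more quickly. Modifications studied for this purpose include forbidding backtracking \cite{ABLS}, favouring vertices of low degree \cite{CFP}, and favouring edges that have not yet been used \cite{BCF,OS}. We take up the last of these on random regular graphs.

\subsection{The unvisited edge process}
Colour every edge of a connected graph $G$ red, and place a walker at a uniformly random vertex. At each step the walker crosses a uniformly random red edge at its current vertex, and this edge turns blue. When the vertex has no red edge, it crosses a uniformly random blue one. This is the greedy random walk of Orenshtein and Shinkar \cite{OS} and the edge process of Berenbrink, Cooper and Friedetzky \cite{BCF}. Following Cooper, Frieze and Johansson \cite{CFJ}, we call it the \emph{biased random walk}. We write $C_V(s)$ and $C_E(t)$ for the numbers of steps it needs to see $s$ vertices and $t$ edges.

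Throughout, $r\ge3$ is fixed and $G$ is a uniformly random $r$-regular graph with $n$ vertices and $m=rn/2$ edges. Probability and expectation for the walk on a fixed $G$ are written $\Pb_G$ and $\E_G$. The known asymptotics are as follows.

\begin{theorem}[\cite{CFJ,J,CFNet}]\label{thm:old}
If $r$ is odd then with high probability (w.h.p.)
\[
\E_G C_V(n)\sim\frac{1}{r-2}\,n\log n,\qquad \E_GC_E(m)\sim\frac{r}{2(r-2)}\,n\log n .
\]
If $r$ is even then w.h.p.\ $\E_GC_V(n)\sim rn/2$.
\end{theorem}

The case $r=3$ is from \cite{CFJ}, odd $r\geq5$ is due to Johansson \cite{J}, and even $r$ to Cooper and Frieze \cite{CFNet}. The papers \cite{CFJ,J} also treat partial cover times with $s\sim n$ and $t\sim m$, again with error $o(n\log n)$. For even $r$, the edge cover time is w.h.p.\ $O(\omega n)$ for any $\omega\to\infty$ \cite{BCF}. Whether it is $\Theta(n)$ was left open in \cite{CFNet}.

\subsection{Our results}
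Let $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$, and put
\[
\theta=\frac{2(r-2)}{r}.
\]
Our first result reduces the error to $o(n)$ and holds for all $s$ and $t$.

\begin{theorem}\label{thm:mean}
Let $r\ge3$ be odd. There is a continuous function $\chi:[0,1]\to\mathbb R$, depending only on $r$, such that w.h.p.
\begin{align}
\E_GC_V(s)&=\frac{n}{r-2}\,(H_n-H_{n-s})+n\,\chi\big((1-s/n)^{2/r}\big)+o(n),\label{eq:meanV}\\
\E_GC_E(t)&=\frac n\theta\,(H_m-H_{m-t})+n\,\chi(1-t/m)+o(n),\label{eq:meanE}
\end{align}
uniformly for $1\le s\le n$ and $1\le t\le m$.
\end{theorem}

That is, the largest error divided by $n$ tends to zero in probability. Put $c_r=\chi(0)$ and let $\gamma$ be Euler's constant.

\begin{corollary}
For odd $r\geq3$, w.h.p.
\[
\E_GC_V(n)=\frac{n(\log n+\gamma)}{r-2}+c_rn+o(n),\qquad
\E_GC_E(m)=\frac{n(\log m+\gamma)}{\theta}+c_rn+o(n).
\]
\end{corollary}

The fluctuations are also of order $n$. We find their joint law on almost every graph.

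\begin{theorem}\label{thm:law}
Let $r\ge3$ be odd. For all real $x,y$,
\[
\Pb_G\Big(C_V(n)\le\frac{n(\log n+x)}{r-2}+c_rn,\ \ C_E(m)\le\frac{n(\log m+y)}{\theta}+c_rn\Big)\longrightarrow \exp(-e^{-x}-e^{-y})
\]
in probability.
\end{theorem}

For even $r$ we supply the leading term that is missing from Theorem \ref{thm:old}.

\begin{theorem}\label{thm:even}
Let $r\ge4$ be even, let $Z_\ell$ be the number of $\ell$-cycles of $G$, and put
\[
\kappa=\frac{(r-2)^2}{r(r-1)},\qquad \Phi_G(x)=\prod_{\ell\ge3}\Big(1-\frac{e^{-\kappa\ell x}}{(r-1)^{\ell}}\Big)^{Z_\ell}.
\]
For each $x>0$, w.h.p.
\[
\Pb_G\big(C_E(m)\le m+xn\big)=\Phi_G(x)+o(1),\qquad
\E_GC_E(m)=m+n\int_0^\infty(1-\Phi_G(y))\,dy+o(n).
\]
Averaged over $G$, this probability tends to $\sqrt{1-w}\,e^{w/2+w^2/4}$, where $w=e^{-\kappa x}$.
\end{theorem}

The integral tends to infinity with $Z_3$, which is asymptotically Poisson. So there is no constant $C$ with $\E_GC_E(m)\le Cn$ w.h.p., and the factor $\omega$ in the bound of \cite{BCF} cannot be removed.

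For comparison, the vertex cover time of the simple random walk on $G$ is asymptotic to $\frac{r-1}{r-2}n\log n$ \cite{CFreg}, and Hartung and Klippel \cite{HK} recently proved that it has Gumbel fluctuations about this value. Their proof uses the Markov property of the walk, which the biased walk lacks. The extra term $c_rn$ in our results comes from the period in which the red edges have positive density. We obtain $\chi$ as a limit and have no closed form for it or for $c_r$. As in \cite{CFJ,J} the starting vertex is random, and we make no claim about the worst starting vertex.

\section{Outline proof of Theorems \ref{thm:mean} and \ref{thm:law}}
As in \cite{CFJ}, we generate $G$ by the configuration model, reveal it along the walk, and measure \emph{time} by the number $t$ of blue edges. Let $\PP$ be a set of $rn$ points, $r$ for each vertex, and let $v(x)$ be the vertex of the point $x$. The edges of $G$ are given by a uniformly random pairing $\mu$ of $\PP$. We use the following notation.
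\begin{itemize}
\item $\mu_t$ is the set of pairs revealed by time $t$, and $G(t)$ is the blue graph they form. There are $k_t=m-t$ red edges, and $\delta_t=k_t/m$.
\item $F(t)$ is the set of points not paired in $\mu_t$, which we call \emph{free}. $S_t$ is the set of vertices that have a free point.
\item The \emph{active} point $y_t\in F(t)$ is the one by which the walk makes its next red step. We put $F^*(t)=F(t)\setminus\{y_t\}$ and $q_t=|F^*(t)|=2k_t-1$. The history up to the choice of $y_t$ is $\HH(t)$.
\end{itemize}
The point $y_0$ is uniform in $\PP$. Given $\HH(t-1)$, the partner $x_t$ of $y_{t-1}$ is uniform in $F^*(t-1)$. From $u_t=v(x_t)$ the walker performs a simple random walk until it is in $S_t$, and then chooses $y_t$ uniformly among the free points of its vertex. We call this a \emph{blue walk} and denote its length by $B_t\geq0$. If $S_t$ cannot be reached, which happens only when $G$ is disconnected, we set $B_t=\infty$ and choose $y_t$ arbitrarily. Thus
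\[
C_E(t)=t+\sum_{j=1}^{t-1}B_j .
\]
Let $b_t$ be the expected time for a simple random walk from $u_t$ to reach $S_t$.

In Section \ref{sec:structure} we define the event $\GG$ that $G$ is \emph{good}. Good graphs are simple, and almost all simple $r$-regular graphs are good. So it is enough to prove the theorems conditional on $\GG$. We write $\Pb^*$ and $\E^*$ for this conditioning. The letters $C,c$ denote positive constants which may change from line to line and, unless we say otherwise, depend only on $r$. We assume that $n$ is large. Sections \ref{sec:structure} and \ref{sec:hitting} apply to every $r\geq3$. Elsewhere $r$ is odd, until Section \ref{sec:even}.

The walk is analysed in three phases. For the first we prove a law of large numbers.

\begin{lemma}\label{lem:early}
For each fixed $\delta\in(0,1]$ there is a constant $\varphi(\delta)$ such that $C_E(\lfloor(1-\delta)m\rfloor)/n\to\varphi(\delta)$ in $\Pb^*$-probability.
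\end{lemma}

Later on, most red edges are far from one another, which gives $b_t\approx n/(\theta k_t)$. This is the picture behind \cite{CFJ,J}. We need the error to be summable over the dyadic ranges of $k_t$.

\begin{lemma}\label{lem:later}
For $1\le k<m$,
\[
\E^*\sum_{t\geq1:\ k\le k_t<2k}\Big|b_t-\frac{n}{\theta k_t}\Big|\le Cn\,(k/m)^c .
\]
\end{lemma}

The fluctuations come from the last few vertices and edges.

\begin{lemma}\label{lem:final}
Fix $K$. The conditional law given $G$ of the $2K$ variables
\[
\frac{C_V(n-i+1)-C_V(n-i)}n,\qquad \frac{C_E(m-i+1)-C_E(m-i)}n\qquad(1\le i\le K)
\]
converges in $\Pb^*$-probability to that of independent exponentials with rates $(r-2)i$ and $\theta i$.
\end{lemma}

Section \ref{sec:cover} proves these lemmas and deduces Theorems \ref{thm:mean} and \ref{thm:law}. It assumes a separation property of the free points, Lemma \ref{lem:sep}, which is proved in Section \ref{sec:sep}.

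\section{Structural properties of random regular graphs}\label{sec:structure}
Let $P$ be the transition matrix of the simple random walk on $G$. We call $G$ \emph{good} if it is simple and
\begin{enumerate}
\item[(P1)] all eigenvalues of $P$ but the largest have absolute value at most $\lambda=0.99$;
\item[(P2)] $G$ is $3$-edge-connected;
\item[(P3)] every set $U$ of at most $\alpha n$ vertices spans at most $5|U|/4$ edges.
\end{enumerate}

\begin{lemma}\label{lem:good}
If $\alpha=\alpha(r)>0$ is small enough, then $\Pb(\GG\mid G\text{ is simple})\to1$ and $\Pb(\GG)\ge c$.
\end{lemma}
\begin{proof}
The graph is simple with probability bounded away from zero, and it is then uniform and w.h.p.\ $r$-connected; see \cite{W}. Property (P1) follows from Friedman's theorem \cite{F}, which gives the bound $2\sqrt{r-1}/r+o(1)$. For (P3), the expected number of $u$-sets spanning at least $j=\lceil5u/4\rceil$ edges is at most $\binom nu\binom{ru}{j}(Cu/n)^j\le(C(u/n)^{1/4})^u$. The sum over $u\le\alpha n$ is $o(1)$.
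\end{proof}

In particular $\E^*X\le C\,\E(X\ind{\GG})$ for $X\ge0$. Let $\GG_t$ be the event that $\mu_t$ extends to a pairing whose graph is good. These events decrease with $t$ and contain $\GG$, and $\GG_t$ is determined by $\HH(t)$.

For a function $f$ on the vertices, let $\bar f$ be its average and $\|f\|^2=\sum_uf(u)^2$. By (P1),
\begin{equation}\label{eq:poincare}
\frac1r\sum_{uv\in E(G)}(f(u)-f(v))^2=\langle f,(I-P)f\rangle\ge(1-\lambda)\|f-\bar f\|^2 .
\end{equation}
We also use Cheeger's inequality, see \cite{M}. If a graph on $n$ vertices has maximum degree at most $r$, and at least $\phi|U|$ edges leave each set $U$ with $|U|\le n/2$, then the sum of $(f(u)-f(v))^2$ over its edges is at least $\frac{\phi^2}{2r}\|f-\bar f\|^2$.

\section{Random walks and hitting times}\label{sec:hitting}
In this section $G$ is a fixed good graph. Let $(Y_j)$ be a simple random walk on $G$. We write $\Pb_u,\E_u$ when it starts at $u$, and $\Pb_\pi,\E_\pi$ when it starts at a uniform vertex. For a nonempty set $S$ let $T_S=\min\{j\ge0:Y_j\in S\}$ and $h_S(u)=\E_uT_S$. Parts (i) and (iii) of the next lemma are standard \cite{AF,BK}.

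\begin{lemma}\label{lem:hit}
\begin{enumerate}[(i)]
\item $\Pb_\pi(T_S>j)\le(1-(1-\lambda)|S|/n)^j$. Hence $\bar h_S\le Cn/|S|$ and $\E_\pi T_S^2\le C(n/|S|)^2$.
\item $\|h_S-\bar h_S\|\le Cn/\sqrt{|S|}$.
\item $\max_uh_S(u)\le C(n/|S|+\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f$ vanishes on $S$ then $\|f-\bar f\|^2\ge\|f\|^2|S|/n$ by Cauchy--Schwarz. So by \eqref{eq:poincare} and (P1), the restriction of $P$ to the complement of $S$ has norm at most $1-(1-\lambda)|S|/n$. This gives (i). Since $(I-P)h_S=1$ off $S$, we have $\langle h_S,(I-P)h_S\rangle=n\bar h_S$, and (ii) follows from \eqref{eq:poincare}. For (iii), after $C\log n$ steps the walk is at any given vertex with probability at most $2/n$.
\end{proof}

As noted in \cite{OS}, the blue walks of positive length start at distinct vertices. Combined with Lemma \ref{lem:hit}(ii), this gives bounds that do not depend on how these vertices are distributed. Let $M_t=\sum_{j=1}^t(B_j-b_j)$, which is a martingale under $\Pb_G$.

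\begin{lemma}\label{lem:crude}
Let $1\le k<m$.
\begin{enumerate}[(i)]
\item For every realisation of the walk and every $I\subseteq\{1,\dots,m-k\}$,
\[
\sum_{t\in I}b_t\le Cn\Big(|I|/k+\sqrt{|I|/k}\Big).
\]
\item $\E_G\max_{t\le m-k}M_t^2\le C(n^2/k+n\log^2n)$.
\item $\E_G\sum_{t\le m-k}B_t^2\le Cn^3/k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=S_{m-k}$, so that $|S|\ge2k/r$ and $S_t\supseteq S$ for $t\le m-k$. If $b_t>0$ then $u_t\in S_{t-1}\setminus S_t$, so these $u_t$ are distinct. Also $b_t\le h_S(u_t)$. For any set $U$,
\begin{equation}\label{eq:CS}
\sum_{u\in U}h_S(u)\le|U|\bar h_S+\sqrt{|U|}\,\|h_S-\bar h_S\|,
\end{equation}
and (i) follows. In the same way, the conditional second moments of the $B_t$ sum to at most $\sum_u\E_uT_S^2$, which gives (iii).

The Markov property gives $\E_uT_U^2\le2h_U(u)\max h_U$ for every $U$. So by (i) and Lemma \ref{lem:hit}(iii), the conditional variances of the $B_t$ with $k'\le k_t<2k'$ sum to at most $Cn(n/k'+\log n)$. Summing over $k'=k,2k,4k,\dots$ and applying Doob's inequality gives (ii).
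\end{proof}

\begin{definition}
An edge $e$ in a set $\RR$ of edges is \emph{$L$-isolated} if the vertices within distance $L$ of its ends induce a tree and meet no other edge of $\RR$.
\end{definition}

The next lemma is a quantitative form of the estimate for root sets in \cite{CFJ,J}.

\begin{lemma}\label{lem:isolated}
Let $S$ be the set of ends of a set of $k=\delta m\geq1$ edges, of which at most $\eta k$ are not $L$-isolated, where $L\ge1$. Then
\[
\bar h_S=\frac n{\theta k}\Big(1+O\big(\sqrt\eta+\lambda^L+\sqrt\delta+L\delta\big)\Big).
\]
\end{lemma}
\begin{proof}
We may assume $\eta\le1$. Write $h=h_S$ and $T^+=\min\{j\ge1:Y_j\in S\}$. Since $(I-P)h$ sums to zero,
\begin{equation}\label{eq:kac}
n=\sum_{u\in S}(1+Ph(u))=\sum_{u\in S}\E_uT^+ .
\end{equation}
The bound \eqref{eq:CS} also holds with $Ph$ on the left. So the ends of non-isolated edges contribute $O(n\sqrt\eta)$ to \eqref{eq:kac}.

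Let $u$ be an end of an isolated edge. On the $r$-regular tree, a walk from an end of an edge never again visits either end with probability $\frac{r-1}r\cdot\frac{r-2}{r-1}=\theta/2$. The spectral radius of the tree is less than $\lambda$, so $\Pb_u(T^+>L)=\theta/2+O(\lambda^L)$. By the Markov property at step $L$,
\[
\Big|\E_uT^+-\frac\theta2\bar h\Big|\le L+C\lambda^L\bar h+P^Lf(u),\qquad\text{where }f=|h-\bar h|.
\]
By (P1) and Lemma \ref{lem:hit}(ii),
\[
\sum_{u\in S}P^Lf(u)\le\sqrt{|S|}\,\|f\|\big(\lambda^L+\sqrt{|S|/n}\big)\le Cn(\lambda^L+\sqrt\delta).
\]
The isolated edges have $2k(1-O(\eta))$ ends, and $k\bar h\le Cn$. Substituting in \eqref{eq:kac} proves the lemma.
\end{proof}

Finally we show that a sparse set of red edges does not affect the time taken to hit a small target. With no red edges this is a statement about the simple random walk, of the kind proved in \cite{CFreg,HK}. Put $J=\lceil\log^2n\rceil$.

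\begin{lemma}\label{lem:target}
Let $A$ and $S$ be disjoint vertex sets with $|A|=O(1)$ and $|S|\le n/\log^3n$, and let a fixed number $d\geq1$ of edges leave $A$. Suppose that
\begin{enumerate}[(i)]
\item for some $\omega\to\infty$, the vertices within distance $\omega$ of $A$ induce $G[A]$ together with $d$ disjoint trees, one attached by each edge leaving $A$;
\item $\sum_{j\le J}\sum_{a\in A}P^j(a,S)=o(1)$;
\item the biased walk is at a vertex of $S$, and every red edge lies inside $A$ or inside $S$.
\end{enumerate}
Let $T$ be the number of further steps the biased walk takes to reach $A$. Then $T/n$ converges in law to an exponential variable with rate $\rho=\frac{r-2}{r(r-1)}d$.
\end{lemma}
\begin{proof}
For $a\in A$ let $\rho(a)$ be $\frac{r-2}{r(r-1)}$ times the number of edges leaving $A$ at $a$. Fix $z>0$, put $p=1-z/n$, and define
\[
g(x)=\sum_{j\ge0}p^j\sum_{a\in A}P^j(x,a)\rho(a)=\frac\rho z+\tilde g(x),\qquad
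\tilde g(x)=\sum_{j\ge0}p^j\sum_{a\in A}\Big(P^j(x,a)-\frac1n\Big)\rho(a).
\]
Extend the trees in (i) to obtain an infinite $r$-regular graph, with transition matrix $P_\infty$. There $\rho(a)$ is the probability that a walk from $a$ never returns to $A$. Decomposing by the last visit to $A$ gives $\sum_j\sum_aP_\infty^j(x,a)\rho(a)=1$ for $x\in A$. Only finitely many such graphs occur, and $|P^j(x,a)-1/n|\le\lambda^j$. Hence $\tilde g=1+o(1)$ on $A$. By (ii) and the symmetry of $P$,
\[
\sum_{x\in S}|\tilde g(x)|\le o(1)+O(J|S|/n)+O(n\lambda^J)=o(1).
\]

Let $w_j$ be the position of the biased walk after $j$ further steps. Since $g=pPg$ off $A$, a blue step before $T$ does not change the conditional expectation of $p^jg(w_j)$. A red step before $T$ uses an edge $uv$ inside $S$, and changes $p^jg(w_j)$ by at most $|\tilde g(u)|+|\tilde g(v)|+\rho/n$. Each edge is used by at most one red step, so these changes total $o(1)$. Optional stopping gives $\E(p^T)(\rho/z+1)=\rho/z+o(1)$. Thus the Laplace transform of $T/n$ tends to $\rho/(\rho+z)$.
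\end{proof}

\section{Distribution of the free points}\label{sec:free}
Let $\tau_s$ be the time at which the $s$th vertex is found, so that $\tau_1=0$ and $C_V(s)=C_E(\tau_s)$. We describe these times with exponential clocks, as in Janson and Luczak \cite{JL}. Give the points independent exponential clocks of mean one, and let $x_t$ be the point of $F^*(t-1)$ with the smallest clock. By lack of memory this generates the same process. Let $\sigma_t$ be the clock of $x_t$, with $\sigma_0=0$.

\begin{lemma}\label{lem:clocks}
\begin{enumerate}[(i)]
\item For $0\le k\le m$,
\[
\E\max_{t\le m-k}\Big(\sigma_t-\frac12(H_m-H_{m-t})\Big)^2\le \frac C{k+1}.
\]
\item There are independent exponentials $\EE_i$ of mean one such that, on $\GG$,
\[
r\sigma_{\tau_s}=\sum_{i=n-s+1}^{n-1}\frac{\EE_i}i\qquad(1\le s\le n).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The increments $\sigma_{t+1}-\sigma_t$ are independent exponentials with rates $q_t$, and $\sum_{j<t}1/q_j=\frac12(H_m-H_{m-t})+O(1/(k_t+1))$. Doob's inequality gives (i). On $\GG$, a vertex other than the first is found when the point with its smallest clock is chosen. So $r\sigma_{\tau_2},\dots,r\sigma_{\tau_n}$ are the order statistics of $n-1$ independent exponentials of mean one, and (ii) is the usual representation of these.
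\end{proof}

Taking $s=n$ shows that $\log(k_{\tau_n}+1)-(1-2/r)\log n$ is bounded in probability. In particular,
\begin{equation}\label{eq:lastvertex}
k_{\tau_n}\ge n^{1/4}\quad\text{w.h.p.}
\end{equation}

Call a free point $a$ \emph{$L$-lonely} at time $t$ if the ball of radius $2L+1$ about $v(a)$ in $G(t)$ induces a tree and contains no other free point. A red edge whose two points are $L$-lonely is $L$-isolated among the red edges, and stays so for as long as it is red.

\begin{lemma}\label{lem:sep}
There is a constant $c_0>0$ with the following property. Let $1\le t<m$ and $L_t=\lfloor c_0\log(1/\delta_t)\rfloor$, and let $W_t$ be the number of free points that are not $L_t$-lonely at time $t$. Then
\[
\E(W_t\ind{\GG_t})\le Ck_t\delta_t^{\,c}.
\]
\end{lemma}

\section{Calculating the cover time}\label{sec:cover}
\subsection{Early stages: Proof of Lemma \ref{lem:early}}
Fix $\delta\in(0,1)$. In this subsection constants may depend on $\delta$.

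We drive the process by independent \emph{trials}. Number the points of each vertex $1,\dots,r$. Trial $j$ consists of a uniform point $\xi_j\in\PP$ and a list of independent uniform elements of $\{1,\dots,r!\}$. If $\xi_j$ is paired or active, the trial fails and nothing happens. Otherwise it succeeds: $\xi_j$ is paired with the active point, and successive entries of the list determine the steps of the blue walk and then the new active point. Let $\beta_j$ be the length of this blue walk, with $\beta_j=0$ for a failed trial.

At time $t$ a trial succeeds with probability $q_t/(rn)$. So by Chebyshev's inequality, w.h.p.\ $(1-\delta)m+o(n)$ of the first $N=\lfloor m\log(1/\delta)\rfloor$ trials succeed. Consider times with $\delta_t\geq\delta/2$. By Lemma \ref{lem:crude}(i) and (ii), changing $t$ by $o(n)$ w.h.p.\ changes $C_E(t)$ by $o(n)$. By Lemma \ref{lem:crude}(iii), replacing each $B_j$ by $\min\{B_j,a\}$ changes $C_E(t)$ by $O(n/a)$ in expectation. It is therefore enough to prove, for each fixed $a$, that
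\begin{equation}\label{eq:trunc}
\frac1n\sum_{j\le N}\min\{\beta_j,a\}\quad\text{converges in $\Pb^*$-probability to a constant.}
\end{equation}
We do this by comparing the true process with one whose outcome is determined locally.

\medskip\noindent{\bf The local process.}
Fix a large integer $K$. Divide the $N$ trials into consecutive \emph{rounds} of $K$ trials, the last possibly shorter. Divide the rounds into $K$ consecutive \emph{epochs} of nearly equal size. The local process keeps a partial pairing $\nu'$, initially empty, in which any number of points may be paired with a dummy symbol $*$.

Each round is run on its own copy of $\nu'$ as it stood at the start of the epoch, and begins with $*$ as the active point. It uses the same trials and rules as the true process, with one exception. A blue walk that tries to follow a pair to $*$, or to take more than $K^3$ steps, stops and makes $*$ active. At the end of the epoch we add to $\nu'$ all the pairs made in its rounds, except those sharing a point of $\PP$ with a pair made in another round. Let $\beta_j'$ be the length of the blue walk of trial $j$ in this process.

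Form a bipartite multigraph $\mathcal B$ by joining each round to the vertices $v(\xi_j)$ of its trials. Label each round by its epoch. Label each edge by the position of the trial in its round, the number of $\xi_j$ within its vertex, and the first $K^3+1$ entries of its list. There are finitely many labels.

There is a radius $d=d(K)$ such that every pair of $\nu'$ not involving $*$ joins vertices within distance $d$ in $\mathcal B$, and such that the pairs at a vertex and the outcome of a round are determined by the labelled ball of radius $d$ about it. This follows by induction over the $K$ epochs. Indeed, a round only inspects vertices within $\nu'$-distance $K(K^3+1)$ of its own vertices, and so it can conflict only with rounds at bounded distance in $\mathcal B$.

As $n\to\infty$, the labelled ball about a round converges in total variation to a ball in a multitype Galton--Watson tree. The limit depends only on the epoch, and the balls about two different rounds are asymptotically independent. So $\frac1n\sum_{j\le N}\min\{\beta'_j,a\}$ has a convergent mean and variance $o(1)$. It therefore converges in probability to a constant $\ell_K$.

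\medskip\noindent{\bf Comparison in one round.}
A trial is \emph{bad} if the two processes do not make the same pair in it, or if $\beta_j\ne\beta_j'$. A trial that fails in both processes is not bad. Condition on all trials before a given round. Let $\nu$ and $y$ be the pairing and the active point of the true process at its start. Let $D$ be the set of vertices having a point at which $\nu$ and $\nu'$ differ.

Put $R=K(K^3+1)+1$. The round is \emph{regular} if
\begin{enumerate}[(a)]
\item $\beta_j\le K^3$ for each of its trials;
\item the balls of radius $R$ in $\nu\cup\nu'$ about $v(y)$ and its vertices $v(\xi_j)$ are pairwise disjoint, where pairs with $*$ are ignored;
\item the balls of radius $R$ in $\nu$ about its vertices $v(\xi_j)$ induce trees, and so does the ball about $v(y)$ if one of its trials succeeds in the true process.
\end{enumerate}

\begin{claim}\label{cl:round}
The expected number of bad trials in the round, counted only if the round is regular, is at most $3+12K|D|/n$.
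\end{claim}
\begin{proof}
Call the balls in (c) \emph{pieces}, and stop the round as soon as one of (a)--(c) is violated. Until then the true walk moves on a tree of blue edges, to which each successful trial attaches a new piece by a single edge.

Let $z$ be a vertex of the current tree at distance $d$ from the walker, and let $\varrho$ count red steps from now on. Until $z$ is reached, a red step increases the distance to $z$ by one. A blue step decreases it with probability $1/r$ and otherwise increases it. So $(r-1)^{\varrho-\mathrm{distance}}$ is a martingale. Evaluating $\varrho$ on arrival at $z$, we get
\begin{equation}\label{eq:tree}
\E\big((r-1)^{\varrho}\,;\ z\text{ is reached}\big)\le(r-1)^{-d}.
\end{equation}

Call a successful trial a \emph{cut} if the true walk does not cross its edge again in the round. Let $g\le K$ be the largest conditional expectation, at the start of the round or at the end of any trial, of the number of further successful trials up to and including the first cut among them. By \eqref{eq:tree} with $d=1$, the edge of the next successful trial is recrossed with probability at most $1/2$. The number of red steps made in between has expectation at most $1/2$ on that event. Hence $g\le1+\frac12+\frac12g$, so $g\le3$.

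Call trial $j$ a \emph{contact} if $v(\xi_j)\in D$, or if during it the true walk visits a vertex of $D$ in the piece of some trial. By \eqref{eq:tree}, a vertex at distance $d$ from the centre of a newly attached piece receives at most $2(r-1)^{-d}$ visits in expectation. For any vertex $z$,
\[
\sum_{\xi\text{ free in }\nu}(r-1)^{-\mathrm{dist}_\nu(z,v(\xi))}\le r .
\]
To see this, note that a non-backtracking walk from $z$ follows a given path of length $d$ to $v(\xi)$, and then selects $\xi$, with probability $\frac1r(r-1)^{-d}$. These events are disjoint for different free points $\xi$. Since each $\xi_j$ is uniform, the expected number of contacts is at most $K(|D|/n+2|D|/n)=3K|D|/n$.

Now suppose the round is regular. By (b), neither process alters the piece of a trial before that trial. So a trial that fails in the true process and is not a contact also fails in the local process. Next let trial $i$ be a cut, let $j>i$, and suppose that none of the trials $i,\dots,j$ is a contact. Both processes succeed at trial $i$ and move to $v(\xi_i)$. From then until the end of trial $j$, the true walk stays in the pieces of trials $i,\dots,j$, avoids $D$, and does not use the point $\xi_i$. By induction on the steps, the local process makes the same moves. So trial $j$ is not bad.

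Every bad trial is therefore either a contact, or a successful trial that comes no later than the first cut after the preceding contact (or after the start of the round, if no contact precedes it). The expected number of these is at most $g+(1+g)\cdot3K|D|/n$.
\end{proof}

\noindent{\bf Comparison over all rounds.}
A round violates (b) with probability $O_K(1/n)$. The expected number of vertices of $G$ within distance $R$ of a cycle of length at most $2R+1$ is $O_K(1)$, and a round with a successful trial uses up its point $y$. So the expected number of rounds violating (b) or (c) is $O_K(1)$. The number violating (a) is at most $K^{-3}\sum_{j\le N}\beta_j$. By Lemma \ref{lem:crude}(i) and Markov's inequality,
\begin{equation}\label{eq:irregular}
\Pb^*(\text{at least $n/K^2$ rounds are irregular})\le C/K+o(1).
\end{equation}

Let $U_i$ be the number of bad trials in the first $i$ rounds, counting only regular rounds that are preceded by fewer than $n/K^2$ irregular ones. Consider a pair that lies in just one of $\nu,\nu'$. Either it was made in a bad trial, or it was made in the current epoch, or the local process discarded it because it met a pair made in a bad trial. So if round $i+1$ is preceded by fewer than $n/K^2$ irregular rounds, it starts with $|D|\le C(U_i+n/K)$. Claim \ref{cl:round} gives
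\[
\E U_{i+1}\le(1+CK/n)\,\E U_i+C,
\]
with $C$ independent of $K$. There are at most $Cn/K$ rounds, so $\E U_i\le Cn/K$ for all $i$.

Together with \eqref{eq:irregular}, this shows that at most $n/\sqrt K$ trials are bad, except with $\Pb^*$-probability $C/\sqrt K+o(1)$. Outside an event of that probability, the average in \eqref{eq:trunc} is within $a/\sqrt K+o(1)$ of $\ell_K$. As $K$ is arbitrary, $(\ell_K)$ is a Cauchy sequence and \eqref{eq:trunc} follows. \qed

\subsection{Later stages: Proof of Lemma \ref{lem:later}}
By Lemma \ref{lem:crude}(i) the sum is at most $Cn$, so we may assume that $\delta=2k/m$ is small. Let $t_0=m-2k$ and $L=L_{t_0}\geq1$. Let $\eta k$ be the number of red edges at time $t_0$ that are not $L$-isolated. Then $\eta\le2$, and $\E^*\eta\le C\delta^c$ by Lemma \ref{lem:sep}. By Lemma \ref{lem:crude}(i), the times at which these edges are crossed contribute at most $Cn\sqrt\eta$ to the sum.

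At each of the other times $t$, the vertex $u_t$ is at distance more than $L$ from $S_t$. These $u_t$ are distinct, and $b_t=L+P^Lh_{S_t}(u_t)$. Put $\eps=\lambda^{L/2}$. Divide the range of $t$ into at most $2/\eps$ intervals, on each of which $k_t$ varies by at most $\eps k$. For $t$ in such an interval $[t',t'']$ we have $h_{S_{t'}}\le h_{S_t}\le h_{S_{t''}}$, so
\[
\Big|b_t-\frac n{\theta k_t}\Big|\le L+\sum_{S\in\{S_{t'},S_{t''}\}}\Big(\big|P^Lh_S(u_t)-\bar h_S\big|+\Big|\bar h_S-\frac n{\theta k_t}\Big|\Big).
\]
By Cauchy--Schwarz, (P1) and Lemma \ref{lem:hit}(ii), the first term in brackets sums over the interval to at most $\sqrt k\,\lambda^L\|h_S-\bar h_S\|\le Cn\lambda^L$. Lemma \ref{lem:isolated} bounds the second term. Altogether the sum in Lemma \ref{lem:later} is at most
\[
Cn\big(\sqrt\eta+\lambda^L/\eps+\eps+\sqrt\delta+L\delta\big).
\]
Since $L=\lfloor c_0\log(1/\delta)\rfloor$, this has expectation at most $Cn\delta^c$. \qed

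\subsection{The final vertices and edges: Proof of Lemma \ref{lem:final}}
Let $t<m$ be a deterministic time with $\delta_t\le n^{-1/r}$, so that $L_t\ge c\log n$. For a free point $a$, let $f(a)$ be the probability that a simple random walk from $v(a)$ starts along a blue edge, and next visits $S_t$ within $J$ steps and at a vertex other than $v(a)$. This depends only on $\mu_t$. Call $a$ \emph{remote} if it is $L_t$-lonely and $f(a)\le J^{-3}$. On $\GG_t$, working in any good extension of $\mu_t$, we have
\[
\sum_{a\text{ lonely}}f(a)\le\sum_{L_t<j\le J}\langle\ind{S_t},P^j\ind{S_t}\rangle\le Ck_tJ(\lambda^{L_t}+\delta_t).
\]
With Lemma \ref{lem:sep} this gives
\begin{equation}\label{eq:remote}
\E\big(\ind{\GG_t}\cdot\#\{\text{free points that are not remote}\}\big)\le k_tn^{-c}.
\end{equation}

Call a component of the red graph at time $t$ a \emph{remote edge} if it is a single edge with two remote points. Call it a \emph{remote star} if it consists of an unvisited vertex whose $r$ points are paired with remote points. Let $A$ be the vertex set of boundedly many such components, and let $S=S_t\setminus A$. Then condition (i) of Lemma \ref{lem:target} holds with $\omega=L_t$. A simple random walk can leave $A$ only by a blue edge at the vertex of a remote point. So it gets from $A$ to $S$ within $J$ steps with probability at most $J\cdot J^{-3}$, and (ii) holds. Condition (iii) holds whenever the biased walk is in $S$ after time $t$. The number of edges leaving $A$ is $2(r-1)$ for each edge and $r(r-1)$ for each star. So each edge contributes $\theta$ to the rate $\rho$, and each star contributes $r-2$.

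Define $t_1$ by $k_{t_1}=\lceil m(\log n/n)^{2/r}\rceil$. By Lemma \ref{lem:clocks}, w.h.p.\ the number of unvisited vertices at time $t_1$ is between $K+1$ and $\log^2n$. Given $\HH(t_1)$, the partner of each free point is uniform among the other free points. So by \eqref{eq:remote}, w.h.p.\ every unvisited vertex is the centre of a remote star.

On this event, for $i\le K$, apply Lemma \ref{lem:target} at the moment when the $(n-i)$th vertex is found, with $A$ the union of the $i$ remaining stars. The walker is then in $S_{t_1}\setminus A$. It finds the next vertex one step after it reaches $A$. So, conditional on $G$ and the past, the waiting time divided by $n$ is asymptotically exponential with rate $(r-2)i$.

Now let $t_2=m-K-1$. By \eqref{eq:lastvertex} and \eqref{eq:remote}, w.h.p.\ all vertices have been found by time $t_2$ and all red edges at that time are remote. For $i\le K$, apply Lemma \ref{lem:target} just after the $(m-i)$th edge is crossed, with $A$ the set of ends of the $i$ remaining edges. This gives the rate $\theta i$, again conditional on $G$ and the past. The exceptional events have $\Pb^*$-probability $o(1)$, so their $\Pb_G$-probability tends to zero in probability. \qed

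\subsection{The edge cover time}
Put
\[
\chi_n(t)=\frac1n\Big(t+\sum_{j=1}^{t-1}b_j\Big)-\frac{H_m-H_{m-t}}\theta,\qquad
\chi(\delta)=\varphi(\delta)+\frac{\log\delta}\theta\quad(0<\delta\le1).
\]
By Lemmas \ref{lem:early} and \ref{lem:crude}(ii), $\chi_n(\lfloor(1-\delta)m\rfloor)\to\chi(\delta)$ in probability. Fix $\eps>0$. By Lemma \ref{lem:crude}(i), $|\chi_n(t)-\chi_n(t')|\le C_\eps\sqrt{|t-t'|/n}$ whenever $\delta_t,\delta_{t'}\ge\eps$. Hence $\chi$ is continuous on $(0,1]$, and
\[
\E^*\max_{\delta_t\ge\eps}|\chi_n(t)-\chi(\delta_t)|\to0 .
\]
Summing Lemma \ref{lem:later} over dyadic values of $k$ gives
\[
\E^*\max_{\delta_t,\delta_{t'}\le2\eps}|\chi_n(t)-\chi_n(t')|\le C\eps^c .
\]
So $\chi$ varies by at most $C\eps^c$ on $(0,\eps]$, and it extends continuously to $0$. The last two displays now give
\begin{equation}\label{eq:chi}
\E^*\max_{0\le t\le m}|\chi_n(t)-\chi(\delta_t)|\to0 .
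\end{equation}
Define
\[
\Delta_E(t)=\frac{C_E(t)}n-\frac{H_m-H_{m-t}}\theta-\chi(\delta_t)=\chi_n(t)-\chi(\delta_t)+\frac{M_{t-1}}n ,
\]
with $M_{-1}=0$. Since $\E_GM_{t-1}=0$, \eqref{eq:meanE} follows from \eqref{eq:chi}. By Lemma \ref{lem:crude}(ii) we also have
\begin{equation}\label{eq:DE}
\E^*|\Delta_E(m-K)|\le CK^{-1/2}+o(1).
\end{equation}

\subsection{The vertex cover time and the limit law}
Define
\[
\Delta_V(s)=\frac{C_V(s)}n-\frac{H_n-H_{n-s}}{r-2}-\chi\big((1-s/n)^{2/r}\big).
\]
We compare $C_E(t)$ with the clock $\sigma_t$. We have
\[
\frac{C_E(t)}n-\frac{2\sigma_t}\theta-\chi(\delta_t)=\chi_n(t)-\chi(\delta_t)+\Delta'(t),\qquad
\Delta'(t)=\frac{M_{t-1}}n-\frac{2\sigma_t-(H_m-H_{m-t})}\theta .
\]
By Lemmas \ref{lem:crude}(ii) and \ref{lem:clocks}(i), $\E^*\max_{t\le m-k}\Delta'(t)^2\le C/(k+1)+o(1)$. Use this with $k=\lceil n^{1/4}\rceil$ on the event \eqref{eq:lastvertex}. On the complement, use it with $k=0$ and apply Cauchy--Schwarz. We get $\E^*\max_s|\Delta'(\tau_s)|\to0$.

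The variables $e^{-r\sigma_{\tau_s}}$ are the order statistics of independent uniform variables. So w.h.p., uniformly in $s$,
\[
\delta_{\tau_s}=e^{-2\sigma_{\tau_s}}+o(1)=(1-s/n)^{2/r}+o(1).
\]
Now $2/\theta=r/(r-2)$ and $\chi$ is uniformly continuous. So \eqref{eq:chi} and Lemma \ref{lem:clocks}(ii) give
\[
\E^*\max_{1\le s\le n}\Big|\Delta_V(s)-\frac1{r-2}\sum_{i=n-s+1}^{n-1}\frac{\EE_i-1}i\Big|\to0 .
\]
By Doob's inequality, $\max_s|\Delta_V(s)|$ is uniformly integrable under $\Pb^*$, and
\begin{equation}\label{eq:DV}
\E^*\max_{s\le n-K}|\Delta_V(s)|\le CK^{-1/2}+o(1).
\end{equation}

Fix $j\ge0$ and take $K>j$. Since $\chi$ is continuous at $0$,
\[
\Delta_V(n-j)=\Delta_V(n-K)+\sum_{i=j+1}^K\Big(\frac{C_V(n-i+1)-C_V(n-i)}n-\frac1{(r-2)i}\Big)+o(1).
\]
The same holds for $\Delta_E(m)$, with $j=0$ and with $\theta$ in place of $r-2$. Apply Lemma \ref{lem:final}, \eqref{eq:DE} and \eqref{eq:DV}, letting $n\to\infty$ and then $K\to\infty$. The conditional law of $(\Delta_V(n-j),\Delta_E(m))$ given $G$ converges in probability to the law of
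\begin{equation}\label{eq:limit}
\Big(\frac1{r-2}\sum_{i>j}\frac{\EE_i-1}i,\ \ \frac1\theta\sum_{i\ge1}\frac{\EE_i'-1}i\Big),
\end{equation}
where all the $\EE_i,\EE_i'$ are independent exponentials of mean one.

The first coordinate of \eqref{eq:limit} has mean zero. By uniform integrability, $\E_G\Delta_V(n-j)\to0$ in probability for each fixed $j$. Together with \eqref{eq:DV} this proves \eqref{eq:meanV}, and completes the proof of Theorem \ref{thm:mean}.

The sum $\sum_{i\le K}\EE_i/i$ is distributed as the maximum of $K$ independent exponentials. So $\gamma+\sum_{i\ge1}(\EE_i-1)/i$ has distribution function $\exp(-e^{-x})$. Since $H_n=\log n+\gamma+o(1)$, the case $j=0$ of \eqref{eq:limit} is Theorem \ref{thm:law}. \qed

\section{Separation: Proof of Lemma \ref{lem:sep}}\label{sec:sep}
The uniform choice of $x_t$ destroys close pairs of free points at the same rate at which the number of free points decays. We show that the blue walks destroy them at an additional positive rate.

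Let $X_i=X_i(t)$ be the set of vertices with exactly $i$ free points, and let $X_{\ge i}$ be the set with at least $i$. Put $\Xi_t=|X_{\ge3}|+1$.

\subsection{The sizes of the sets $X_i$}
A given set of $u$ points lies in $F^*(t)$ only if none of them is among $x_1,\dots,x_t$. The probability of lying in $F^*(t)$ is therefore at most
\begin{equation}\label{eq:survive}
\exp\Big(-u\sum_{j<t}\frac1{q_j}\Big)\le\Big(\frac{k_t+1}{m+1}\Big)^{u/2}\le(2\delta_t)^{u/2}.
\end{equation}
Taking $u=3$ gives
\begin{equation}\label{eq:Xi}
\E\,\Xi_t\le Cn\delta_t^{3/2}+2 .
\end{equation}

Blue walks start from $X_1$, so we need this set to be large. This is where we use that $r$ is odd. Let $O_t$ be the number of vertices with an odd number of points in $F^*(t)$, so that $O_0=n-1$. If $v(x_{t+1})$ has a second point in $F^*(t)$, then $y_{t+1}$ is at the same vertex and $O_{t+1}=O_t$. The other case has probability at most $O_t/q_t$, and then $|O_{t+1}-O_t|\le2$. Hence
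\[
\E(O_{t+1}\mid\HH(t))\ge O_t(1-2/q_t)=O_t\,q_{t+1}/q_t .
\]
So $O_t/q_t$ is a submartingale. It starts at $1/r-o(1)$ and has increments $O(1/q_t)$. By the maximal form of Azuma's inequality, with probability at least $1-e^{-c\sqrt n}$,
\begin{equation}\label{eq:odd}
O_t\ge\frac{q_t}{2r}\quad\text{whenever }k_t\ge\sqrt n .
\end{equation}
Since $|X_1|\ge O_t-\Xi_t$ and $|X_2|\le q_t$, this implies
\begin{equation}\label{eq:min}
\min\{|X_1|,|X_2|\}\ge\frac{|X_2|}{2r}-\Xi_t .
\end{equation}

\subsection{Where the blue walks end}
Write $S=S_t$. For $u,v\in S$, let $Q(u,v)$ be the probability that a simple random walk from $u$ starts along a blue edge and next visits $S$ at $v$. The kernel $Q$ depends only on $\mu_t$, is symmetric, and has row sums at most one. (Johansson \cite{J} uses reversibility to bound the chance of ending at a given vertex from above. We need lower bounds.) Write $Q(A,A')=\sum_{u\in A,v\in A'}Q(u,v)$.

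\begin{lemma}\label{lem:Q}
There is a constant $\delta_*>0$ such that, if $\GG_t$ holds and $\sqrt n\le k_t\le\delta_*m$, then
\begin{enumerate}[(i)]
\item $Q(A,S\setminus A)\ge c$ for every $A\subseteq X_1$ with $|A|=2$;
\item $Q(X_1,X_2)\ge c\min\{|X_1|,|X_2|\}-C\,\Xi_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a good extension of $\mu_t$. For $A\subseteq S$ let $f(z)=\Pb_z(Y_{T_S}\in A)$. This function is harmonic off $S$, so summation by parts gives
\begin{equation}\label{eq:energy}
\sum_{uv\text{ blue}}(f(u)-f(v))^2=r\,Q(A,S\setminus A).
\end{equation}

(i) Let $d$ be a large constant, and suppose that \eqref{eq:energy} is at most $1/(4d)$. By Cauchy--Schwarz, $f\ge1/2$ at every vertex within blue distance $d$ of $A$. At most two red edges meet $A$, and by (P2) deleting them leaves $G$ connected. A shortest path from $A$ to $S\setminus A$ in the remaining graph is blue. Since $f=0$ at its end, it contains at least $d$ vertices with $f\ge1/2$. Also $f=0$ on $S\setminus A$, which has more than $d$ vertices. So $\|f-\bar f\|^2\ge d/16$. But the red edges add at most $2$ to the sum in \eqref{eq:energy}. For large $d$ this contradicts \eqref{eq:poincare}.

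(ii) If $r=3$, only the starting vertex and the current vertex can lie in $X_2$, and there is nothing to prove. Let $r\ge5$. Obtain $G'$ from $G$ by deleting the red edges that have both ends in $X_1\cup X_2$. Each vertex loses at most two edges. If $|U|\le\alpha n$, then by (P3) at least $(r-\frac52-2)|U|\ge|U|/2$ edges of $G'$ leave $U$. If $\alpha n<|U|\le n/2$, then by \eqref{eq:poincare} the number is at least $r(1-\lambda)|U|/2-k_t$, which is at least $c|U|$ for small $\delta_*$.

Take $A=X_2$. The red edges of $G'$ all meet $X_{\ge3}$. So Cheeger's inequality for $G'$ gives
\[
r\,Q(X_2,S\setminus X_2)+r|X_{\ge3}|\ge c\|f-\bar f\|^2\ge\frac c4\min\{|X_1|,|X_2|\}.
\]
Finally, $Q(X_2,X_{\ge3})\le|X_{\ge3}|$.
\end{proof}

\subsection{A recurrence for close pairs}
For points $a,b$, let $d_t(a,b)$ be the distance between their vertices in $G(t)$. Let $0<\zeta\le1/(2r)$ be a small constant, chosen below, and define
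\[
\Psi_t=\sum_{\{a,b\}\subseteq F^*(t)}\zeta^{d_t(a,b)},\qquad w(a)=\sum_{b\in F^*(t)\setminus\{a\}}\zeta^{d_t(a,b)},
\]
where the first sum is over two-element sets. At most $r^{j+1}$ points are at distance $j$ from $a$. So $w(a)\le2r$, and the points outside $v(a)$ contribute at most $2r^2\zeta$ to $w(a)$. In particular $\Psi_t\le rq_t$.

A new shortest path at time $t+1$ must use the new edge. So adding this edge increases the total weight of the surviving pairs by at most
\begin{equation}\label{eq:source}
\zeta\,w(y_t)\,w(x_{t+1})\le2r\zeta\,w(x_{t+1}).
\end{equation}
The conditional mean of $w(x_{t+1})$ is $2\Psi_t/q_t$. A pair $\{a,b\}$ is removed when $x_{t+1}\in\{a,b\}$, which has probability $2/q_t$. It is also removed when $x_{t+1}\notin\{a,b\}$ and $y_{t+1}\in\{a,b\}$. Write $p(a,b)/q_t$ for the probability of this second event given $\HH(t)$. Then for $t\le m-2$,
\begin{equation}\label{eq:drift}
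\E(\Psi_{t+1}\mid\HH(t))\le\Psi_t-\frac{(2-4r\zeta)\Psi_t+\Sigma_t}{q_t},\qquad
\Sigma_t=\sum_{\{a,b\}\subseteq F^*(t)}\zeta^{d_t(a,b)}p(a,b).
\end{equation}

\begin{claim}\label{cl:drift}
There are constants $c_1\in(0,\frac12]$ and $C$, independent of $\zeta$, such that the following holds for all small $\zeta$. If $\GG_t$ holds, $\sqrt n\le k_t\le\delta_*m$ and $O_t\ge q_t/(2r)$, then $\Sigma_t\ge c_1\Psi_t-C\,\Xi_t$.
\end{claim}
\begin{proof}
Let $v^*=v(y_t)$ and $X_1^*=X_1\setminus\{v^*\}$. Let $U=S\setminus X_1^*$, so that $|U|\le|X_2|+\Xi_t$. If $x_{t+1}$ is the free point of $u\in X_1^*$, then a blue walk starts at $u$. It ends at $v\in S\setminus\{u,v^*\}$ with probability at least $Q(u,v)$.

If $a,b$ are the free points of a vertex $v\in X_2\setminus\{v^*\}$, it follows that $p(a,b)\ge Q(X_1^*,v)$. By Lemma \ref{lem:Q}(ii) and \eqref{eq:min}, these pairs contribute to $\Sigma_t$ at least
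\[
Q(X_1,X_2)-1\ge c|X_2|-C\,\Xi_t .
\]

Next let $\Psi^{(1)}$ be the part of $\Psi_t$ from pairs with $A=\{v(a),v(b)\}\subseteq X_1^*$. For such a pair, Lemma \ref{lem:Q}(i) and symmetry give
\[
p(a,b)\ge Q(A,X_1^*\setminus A)\ge c-Q(A,U).
\]
The pairs of this kind that contain a given point have total weight at most $2r^2\zeta$, and $Q(X_1^*,U)\le|U|$. So these pairs contribute at least $c\Psi^{(1)}-2r^2\zeta|U|$.

Adding the two contributions, for small $\zeta$ we get $\Sigma_t\ge c(\Psi^{(1)}+|X_2|)-C\,\Xi_t$. The claim follows because $\Psi_t\le\Psi^{(1)}+2r^2|U|$.
\end{proof}

Fix $\zeta\le c_1/(40r)$ small enough for Claim \ref{cl:drift}. Let $I_t$ be the indicator that $\GG_t$ holds and that \eqref{eq:odd} has not failed by time $t$. It is determined by $\HH(t)$ and decreases with $t$. Put $\psi_t=\E(I_t\Psi_t)/q_t$, so that $\psi_t\le r$. For $\sqrt n\le k_t\le\delta_*m$, Claim \ref{cl:drift} with \eqref{eq:Xi} and \eqref{eq:drift} gives
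\[
\psi_{t+1}\le\Big(1-\frac{0.9\,c_1}{q_t}\Big)\psi_t+\frac{C\delta_t^{1/2}}{q_t}.
\]
Here we used $q_{t+1}=q_t-2$ and $1/q_t\le C\delta_t^{1/2}$. Iterating, for $k_t\ge\sqrt n$ we obtain
\[
\psi_t\le C\delta_t^{0.45c_1}+C\sum_{i=k_t+1}^m\Big(\frac{k_t}i\Big)^{0.45c_1}\frac{(i/m)^{1/2}}i\le C\delta_t^{0.45c_1}.
\]
When $k_t=\lceil\sqrt n\rceil$ this is $O(n^{-0.225c_1})$. From then on we use \eqref{eq:drift} with $\Sigma_t\ge0$, which gives $\psi_{t+1}\le(1+4r\zeta/q_{t+1})\psi_t$. The product of these factors is at most $Cn^{r\zeta}\le Cn^{0.025c_1}$. Since $\delta_t\ge1/m$, and \eqref{eq:odd} fails with probability at most $e^{-c\sqrt n}$, we conclude that
\begin{equation}\label{eq:Psi}
\E(\Psi_t\ind{\GG_t})\le Ck_t\delta_t^{c_1/5}\qquad(0\le t<m).
\end{equation}

\subsection{Completing the proof}
Put $\ell=2L_t+1$. We have $F(t)=F^*(t-1)\setminus\{x_t\}$. By \eqref{eq:source} applied at time $t-1$, the sum of $\zeta^{d_t(a,b)}$ over all pairs in $F(t)$ is at most $2\Psi_{t-1}$. So at most $4\zeta^{-\ell}\Psi_{t-1}$ free points are within distance $\ell$ of another free point.

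Suppose next that the ball of radius $\ell$ in $G(t)$ about a free point $a$ induces a graph with a cycle. Then there is a set $\Gamma$ of $j\le2\ell+1$ pairs, not containing $a$, that forms a path from $v(a)$ followed by an edge back to a vertex of the path. Given $a$ and $j$, there are at most $jr^{j+1}(rn)^{j-1}$ choices for $\Gamma$. Each lies in $\mu$ with probability at most $(2/(rn))^j$.

Condition on $\Gamma\subseteq\mu$. The other $m-j$ pairs form a uniform pairing, and at least $t-j$ of them are revealed by time $t$. As in \eqref{eq:survive}, the point $a$ is then still free with probability at most $C\delta_t^{1/2}$. Summing over $a$ and $\Gamma$, the expected number of such free points is at most $C^\ell\delta_t^{1/2}$.

By \eqref{eq:Psi}, therefore,
\[
\E(W_t\ind{\GG_t})\le C\zeta^{-\ell}k_t\delta_t^{c_1/5}+C^\ell\delta_t^{1/2}.
\]
Choosing $c_0$ small enough proves Lemma \ref{lem:sep}. \qed

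\section{Even degree: Proof of Theorem \ref{thm:even}}\label{sec:even}
When $r$ is even, each run of red steps ends where it began, so the blue walks join up into one simple random walk \cite{BCF,OS}. We use an exact form of this observation. On $\mathbb Z^2$ it corresponds to the connection with the mirror model in \cite{OS}.

At each vertex choose, independently, a uniform perfect matching of its points, and call the matched pairs \emph{links}. Following edges and links alternately partitions the edges of $G$ into closed trails, which we call \emph{circuits}. Let $Y$ be a simple random walk on $G$ from a uniform vertex, independent of the links. Follow $Y$, with the following detours. Whenever the current vertex $v$ has a free point, choose one uniformly and go round the circuit that starts with it. Repeat until $v$ has no free point.

This is the biased walk. Indeed, when a red step arrives at a point, the link partner of that point is uniform among the other points of its vertex whose links are not yet revealed. These are the free points and, if the vertex is $v$, the point at which the circuit began. If that point is drawn, we choose a free point uniformly, if there is one. In every case the next red edge is uniform among those available. Hence
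\begin{equation}\label{eq:circuits}
C_E(m)=m+\max_{\Gamma}T_{V(\Gamma)},
\end{equation}
where $\Gamma$ ranges over the circuits and the hitting times are those of $Y$.

\medskip\noindent{\bf Long circuits.}
Fix the links and reveal $\mu$ along a circuit. A given link lies on a circuit of length $\ell$ with probability at most $1/(2m-2\ell+1)$. There are $m$ links, so the expected number of circuits of length $\ell\le m/2$ is at most $1/\ell$. At most one circuit is longer than $m/2$. A circuit of length $\ell$ has at least $2\ell/r$ vertices, so Lemma \ref{lem:hit}(i) gives
\begin{equation}\label{eq:long}
\E^*\sum_{|\Gamma|>K}T_{V(\Gamma)}\le\sum_{\ell>K}\frac{Cn}{\ell^2}+C\le\frac{Cn}K+C .
\end{equation}
An $\ell$-cycle of $G$ is a circuit with probability $(r-1)^{-\ell}$. Since $\ell\le n\le m/2$, it follows that $\E^*Z_\ell\le C(r-1)^\ell/\ell$. Let $\Phi_G^K$ be the product defining $\Phi_G$, restricted to $\ell\le K$. Then
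\begin{equation}\label{eq:Phi}
\E^*\big|\Phi_G^K(x)-\Phi_G(x)\big|\le C\sum_{\ell>K}\frac{e^{-\kappa\ell x}}\ell ,
\end{equation}
and the integral of the right side over $x>0$ is $O(1/K)$.

\medskip\noindent{\bf Short circuits.}
Fix $K$. The variables $Z_3,\dots,Z_K$ converge to independent Poisson variables with means $(r-1)^\ell/(2\ell)$, and w.h.p.\ no connected subgraph of bounded size contains two cycles \cite{W}. So w.h.p.\ every circuit of length at most $K$ is a cycle. Moreover, for some $\omega\to\infty$, the neighbourhoods of radius $\omega$ of the cycles of length at most $K$ are disjoint and contain no other cycles.

Let $A$ be the vertex set of some of these cycles, with total length $\ell$. Then $\ell(r-2)$ edges leave $A$. Apply Lemma \ref{lem:target} with no red edges and $S=\{Y_0\}$. The sum in its condition (ii) has average $O(J/n)$ over $Y_0$, so the condition holds for almost all starting vertices. Thus the probability that the chosen cycles are all circuits, and that $Y$ avoids them for $xn$ steps, is $(r-1)^{-\ell}e^{-\kappa\ell x}+o(1)$.

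Let $T^K$ be the maximum in \eqref{eq:circuits} over circuits of length at most $K$, with $T^K=0$ if there are none. By inclusion--exclusion, for each $x>0$,
\[
\Pb_G(T^K\le xn)-\Phi_G^K(x)\to0\quad\text{in probability.}
\]
By Lemma \ref{lem:hit}(i), both $\Pb_G(T^K>xn)$ and $1-\Phi_G^K(x)$ are at most $Ce^{-cx}\sum_{\ell\le K}Z_\ell$. So we may integrate over $x$, and $\E_GT^K/n-\int_0^\infty(1-\Phi_G^K(x))\,dx\to0$ in probability. Letting $K\to\infty$ and using \eqref{eq:circuits}--\eqref{eq:Phi} proves the first two statements of the theorem.

Finally, the Poisson limit and \eqref{eq:Phi} give
\[
\E^*\Phi_G(x)\to\exp\Big(-\sum_{\ell\ge3}\frac{w^\ell}{2\ell}\Big)=\sqrt{1-w}\,e^{w/2+w^2/4},\qquad w=e^{-\kappa x}.
\]
This is the last statement. \qed

\begin{thebibliography}{99}
\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002; recompiled 2014.
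\bibitem{ABLS} N. Alon, I. Benjamini, E. Lubetzky and S. Sodin, Non-backtracking random walks mix faster, \emph{Commun. Contemp. Math.} 9 (2007), 585--603.
\bibitem{BCF} P. Berenbrink, C. Cooper and T. Friedetzky, Random walks which prefer unvisited edges: exploring high girth even degree expanders in linear time, \emph{Random Structures Algorithms} 46 (2015), 36--54.
\bibitem{BK} A. Z. Broder and A. R. Karlin, Bounds on the cover time, \emph{J. Theoret. Probab.} 2 (1989), 101--120.
\bibitem{CFreg} C. Cooper and A. Frieze, The cover time of random regular graphs, \emph{SIAM J. Discrete Math.} 18 (2005), 728--740.
\bibitem{CFNet} C. Cooper and A. Frieze, Vacant sets and vacant nets: component structures induced by a random walk, \emph{SIAM J. Discrete Math.} 30 (2016), 166--205.
\bibitem{CFJ} C. Cooper, A. Frieze and T. Johansson, The cover time of a biased random walk on a random cubic graph, \emph{AofA 2018}, LIPIcs 110, 16:1--16:12; arXiv:1801.00760.
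\bibitem{CFP} C. Cooper, A. Frieze and S. Petti, The covertime of a biased random walk on $G_{n,p}$, arXiv:1708.04908.
\bibitem{F} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.
\bibitem{HK} L. Hartung and A. Klippel, Second-order cover time of random regular graphs, arXiv:2610.26363.
\bibitem{JL} S. Janson and M. J. Luczak, A new approach to the giant component problem, \emph{Random Structures Algorithms} 34 (2009), 197--216.
\bibitem{J} T. Johansson, The cover time of a biased random walk on a random regular graph of odd degree, \emph{Electron. J. Combin.} 27(4) (2020), P4.11; arXiv:1805.05780.
\bibitem{M} B. Mohar, Isoperimetric numbers of graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 274--291.
\bibitem{OS} T. Orenshtein and I. Shinkar, Greedy random walk, \emph{Combin. Probab. Comput.} 23 (2014), 269--289.
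\bibitem{W} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.
\end{thebibliography}

\end{document}
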